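\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\bond}{\mathfrak{b}}
\newcommand{\LS}{\mathsf{LS}}
\newcommand{\lsleq}{\trianglelefteq}
\newcommand{\lsgneq}{\vartriangleright}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\conv}{conv}

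\title{A short proof of the quasi-valuation theorem for LS algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chiriv\`\i, Fang and Littelmann proved that an LS algebra of flag type has a positive valuation along each maximal chain, and that the minimum of these valuations sends every standard monomial to its LS path. We give a short proof, with no induction on the poset or on the paths, which works for every LS algebra that is a domain. The result is then applied to Schubert varieties.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Standard monomials and valuations}
An LS (Lakshmibai-Seshadri) algebra $A$ has a basis of standard monomials $p_\pi$. The indices $\pi$, called LS paths, are non-negative elements of $\Q^S$ supported on chains of a finite poset $S$. The notion is due to Chiriv\`\i\ \cite{Ch}, and its model is the homogeneous coordinate ring of a Schubert variety.

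Extending the work of Fang and Littelmann on Grassmannians \cite{FL}, Chiriv\`\i, Fang and Littelmann \cite{CFL} recovered the LS paths from valuations. They assume that $A$ is of \emph{flag type}: it has an additional grading, called an effective system of weights, and its natural quotients $A_\tau$, $\tau\in S$, among which is $A$ itself, are domains. For each maximal chain $\calC$ they construct a positive valuation $\nu_\calC$ with values in $\Q^\calC$ such that $\nu_\calC(p_\sigma)=\sigma$ for $\sigma\in\calC$ \cite[Theorem~5.1]{CFL}. Their main result \cite[Theorem~5.6]{CFL} concerns the quasi-valuation $\nu=\min_\calC\nu_\calC$ of \emph{any} such family. It states that
\[
\nu\Big(\sum c_\pi p_\pi\Big)=\min\{\pi\mid c_\pi\neq0\},
\]
and it determines the products of the $p_\pi$ on which $\nu$ is additive.

\subsection{The earlier proofs}
In \cite{CFL} the valuations are built by induction on the length of $S$, and a second induction produces a uniformizer at each stage. The main result is deduced from an estimate \cite[Theorem~5.4]{CFL}, proved by descending induction on LS paths. That proof distinguishes several shapes of paths, rests on nine auxiliary lemmas, and uses the weights to exclude unwanted terms from the straightening relations.

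For Schubert varieties there is a second proof \cite{CFLquantum}, based on the construction of the $p_\pi$ by quantum groups; see \cite{Mu} for a multiprojective version. In \cite{CFLgeom} the image of $\nu$ is found from the theory of Seshadri stratifications \cite{CFLss} and the path character formula, and a suitable basis is constructed afterwards. Seshadri stratifications and general LS algebras are compared in \cite{CFLnormal}.

\subsection{An extremal argument}
We replace the induction on paths by the choice of one minimum. Let $\delta$ be the least of the differences $\nu_\calC(p_\pi)-\pi$, for $\pi$ of degree $1$. Straightening a power of $p_\pi$ shows that $\delta$ is attained at an element $\sigma$ of $S$. Straightening one product $p_\sigma p_\tau$ shows that $\sigma\in\calC$. Hence $\delta=0$, that is, $\nu_\calC(p_\pi)\succeq\pi$ (Theorem~\ref{thm_estimate}), and the main result (Theorem~\ref{thm_main}) follows in a few lines. The valuations themselves come from a single application of Chevalley's extension theorem (Theorem~\ref{thm_existence}).

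These three proofs, in Section~\ref{sec_core}, need only the straightening relations, one short lemma on orders and textbook valuation theory. The weights and the quotients $A_\tau$ play no role, so we only assume that $A$ is a domain. The finer estimate \cite[Theorem~5.4]{CFL} is no longer needed; we recover it as a corollary in Section~\ref{sec_consequences}.

Several ingredients have precedents. Comparing a power of $p_\pi$ with a monomial in the $p_\sigma$ is a basic idea of \cite{L} and \cite{CFLss}. Multiplication by an incomparable element of the chain is used in Step~4 of the proof of \cite[Theorem~5.4]{CFL}, and Lemma~\ref{lem_order} is a variant of \cite[Lemma~2.9]{CFL}. Theorem~\ref{thm_existence} is a higher rank relative of a theorem of Bergman \cite{B}, which dominates a real pseudovaluation by a valuation agreeing with it on a multiplicative set where it is additive. The difference of two quasi-valuations on a basis is studied, for toric varieties, in \cite{CCFL}.

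\subsection{Application to Schubert varieties}
In Section~\ref{sec_schubert} we deduce the interpretation of LS paths as orders of vanishing along Schubert subvarieties \cite[Theorem~7.3]{CFL}. We also check that in this case the valuation along a chain is unique. So the algebraic and the geometric valuations agree, a point left open in the Introduction of \cite{CFL}.

\section{LS Paths and Orders}

This section fixes the combinatorial notation, which is that of \cite{Ch,CFL}, and proves the one property of the orders that we need.

\subsection{Bonds and paths}
Let $S$ be a finite graded poset with a least and a greatest element. Its length function is $\ell$, and its maximal chains have $N+1$ elements. We identify $\sigma\in S$ with the corresponding basis vector of $\Q^S$, and we regard $\Q^\calC$ as a subspace of $\Q^S$ for $\calC\subseteq S$.

Each covering relation carries a positive integer, its \emph{bond}. For $\sigma<\tau$, the gcd of the bonds on a saturated chain from $\sigma$ to $\tau$ is assumed not to depend on the chain, and is written $\bond(\sigma,\tau)$. Let $M_\sigma$ be the lcm of the bonds of the coverings involving $\sigma$.

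An \emph{LS path} of degree $r\in\N$ is an element $\pi\in\Q^S_{\geq0}$ with coordinate sum $r$, whose support is a chain $\tau_1<\cdots<\tau_n$, and such that $\bond(\tau_j,\tau_{j+1})\sum_{i\leq j}\pi(\tau_i)\in\Z$ for $j<n$. These paths form the set $\LS_r$, and $\LS=\bigcup_{r\geq0}\LS_r$. We have $S\subseteq\LS_1$. The definition gives $M_\sigma\pi(\sigma)\in\Z$, so $\LS_r$ is finite and $|\LS_r|=O(r^N)$. A sum of LS paths is an LS path exactly when its support is a chain; the summands are then said to have \emph{comparable supports}.

A sequence $\pi_1,\ldots,\pi_r$ in $\LS_1$ is \emph{standard} if $\max\supp\pi_i\leq\min\supp\pi_{i+1}$ for $i<r$. Every $\pi\in\LS_r$ is the sum of a unique standard sequence, its \emph{canonical form} \cite[Proposition~3]{Ch}: one cuts $\pi$ into consecutive pieces of coordinate sum $1$.

\subsection{Orders}
A \emph{linearization} is a total order on $S$ refining $\leq$. It makes $\Q^S$ a totally ordered group, in which $a\prec b$ means that the last non-zero coordinate of $b-a$ is positive. We fix an arbitrary linearization. For a chain $\calC$, the restriction of $\preceq$ to $\Q^\calC$ does not depend on this choice. We write $a\lsleq b$ if $a\preceq b$ holds for all linearizations.

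\begin{lemma}\label{lem_order}
Let $a\lsleq b$ in $\Q^S_{\geq0}$, with $\supp b$ a chain. If $\sigma,\tau\in\supp a$ are incomparable, then $\supp b$ contains an element strictly greater than both.
\end{lemma}
\begin{proof}
If $b$ vanished on $\{\rho\mid\rho\geq\sigma\}$, a linearization placing this set last would give $b\prec a$. So $\max\supp b\geq\sigma$, and likewise $\max\supp b\geq\tau$. Both inequalities are strict because $\sigma$ and $\tau$ are incomparable.
\end{proof}

\section{LS Algebras}

Here we recall the straightening relations, written as a single formula.

Let $A$ be a commutative graded algebra over a field $\K$, with given elements $p_\pi\in A_1$ for $\pi\in\LS_1$. If $\pi\in\LS_r$ has canonical form $\pi_1,\ldots,\pi_r$, put $p_\pi=p_{\pi_1}\cdots p_{\pi_r}$. In particular $p_0=1$, and $p_\pi=\prod_\sigma p_\sigma^{\pi(\sigma)}$ whenever $\pi$ has integer coordinates. We also put $p_a=0$ when $\supp a$ is not a chain.

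\begin{definition}
The algebra $A$ is an \emph{LS algebra} if the $p_\pi$, $\pi\in\LS$, form a $\K$--basis and, for all LS paths $\pi_1,\ldots,\pi_k$ with sum $a$ and total degree $r$,
\begin{equation}\label{eq_straightening}
p_{\pi_1}\cdots p_{\pi_k}=p_a+\sum_{\eta\in\LS_r,\ \eta\lsgneq a}c_\eta p_\eta
\qquad\text{for some }c_\eta\in\K.
\end{equation}
It is \emph{discrete} if the $c_\eta$ are always zero.
\end{definition}

\begin{remark}
The usual axioms ask for \eqref{eq_straightening} only for two factors of degree $1$. The general relations, called (LS2') and (LS3') in \cite{CFL}, are equivalent to these \cite[Proposition~8]{Ch}. To see it, write the product with factors of degree $1$ and keep straightening pairs that are standard in neither order. In each new monomial either the sum has increased for $\lsleq$, or the pair has been replaced by its canonical form, whose upper path exceeds both old ones for $\preceq$. There are finitely many monomials of degree $r$, so the process stops, and it yields \eqref{eq_straightening}.
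\end{remark}

\section{Valuations}

We collect the three standard facts on valuations that will be used.

A \emph{valuation} on a $\K$--domain $A$ is a map $v$ from $A\setminus\{0\}$ to a totally ordered abelian group, zero on $\K^*$, with $v(xy)=v(x)+v(y)$ and $v(x+y)\geq\min\{v(x),v(y)\}$; by convention $v(0)=\infty$. For a \emph{quasi-valuation}, additivity is weakened to $v(xy)\geq v(x)+v(y)$. The minimum of finitely many valuations with values in the same group is clearly a quasi-valuation.

\begin{itemize}
\item[(V1)] If $v(x)<v(y)$, then $v(x+y)=v(x)$.
\item[(V2)] Elements with $\Z$--linearly independent values are algebraically independent over $\K$. Indeed, distinct monomials in them have distinct values, and (V1) applies.
\item[(V3)] (Chevalley, see \cite[Theorem~3.1.1]{EP}.) If $R$ is a subring of a field $F$ and $I$ is a prime ideal of $R$, then $F$ has a valuation that is non-negative on $R$ and strictly positive on $I$.
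\end{itemize}

\section{Valuations along Maximal Chains}\label{sec_core}

This section contains the proof of the main theorem. From now on $A$ is an LS algebra and a domain.

\begin{definition}
Let $\calC$ be a maximal chain of $S$. A \emph{$\calC$--valuation} is a valuation $v:A\setminus\{0\}\to\Q^\calC$ such that $v(p_\sigma)=\sigma$ for $\sigma\in\calC$ and $v(p_\sigma)\succeq0$ for all $\sigma\in S$.
\end{definition}

We call $v$ \emph{positive} if $v\succ0$ on $\bigoplus_{r>0}A_r$. (In \cite{CFL} positivity is worded for all non-units; it has to be read in our sense, since $v(1+p_\sigma)=0$ for $\sigma\in\calC$.) The valuations allowed in \cite[Theorems~5.4 and~5.6]{CFL} are therefore $\calC$--valuations.

\subsection{Existence of the valuations}

\begin{theorem}\label{thm_existence}
For every maximal chain $\calC$ there is a positive $\calC$--valuation on $A$.
\end{theorem}
\begin{proof}
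Let $F$ be the fraction field of $A$, and put $t^a=\prod_{\sigma\in\calC}p_\sigma^{a(\sigma)}\in F$ for $a\in\Z^\calC$. Thus $t^a=p_a$ for $a\in\N^\calC$. Let
\[
I=\operatorname{span}_\K\{p_\pi t^a\mid \pi\in\LS,\ a\in\Z^\calC,\ \pi+a\succ0\}.
\]
By \eqref{eq_straightening}, $I$ is closed under multiplication. Suppose that $1\in I$. Multiplying by $t^b$, with $b\in\N^\calC$ large, we express $p_b$ as a combination of products $p_\pi p_{a+b}$ with $\pi+a+b\succ b$. By \eqref{eq_straightening} it is then a combination of basis elements $p_\eta$ with $\eta\succ b$, which is absurd. So $I$ is a maximal ideal of the ring $\K+I$. By (V3) there is a valuation $w$ of $F$, zero on $\K^*$ and strictly positive on $I$. Let $\Gamma=w(F^*)$.

Since $t^a\in I$ for $a\succ0$, the map $a\mapsto w(t^a)$ extends to a strictly increasing linear map $\varphi:\Q^\calC\to\Gamma\otimes\Q$. As $\dim A_r=O(r^N)$, the transcendence degree of $F$ over $\K$ is at most $N+1=|\calC|$, so $\varphi$ is bijective by (V2). The valuation $v=\varphi^{-1}\circ w$ satisfies $v(p_\sigma)=\sigma$ for $\sigma\in\calC$. It is positive because $p_\pi\in I$ for $\pi\neq0$.
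\end{proof}

\subsection{Estimate of the valuations}

\begin{theorem}\label{thm_estimate}
Let $v$ be a $\calC$--valuation. Then $v(p_\pi)\succeq\pi$ for every LS path $\pi$, with equality if and only if $\supp\pi\subseteq\calC$.
\end{theorem}
\begin{proof}
Let $\delta\in\Q^S$ be the minimum of the finite set $\{v(p_\pi)-\pi\mid\pi\in\LS_1\}$. Summing over the canonical form gives
\begin{equation}\label{eq_delta}
v(p_\pi)\succeq\pi+r\delta\qquad\text{for all }\pi\in\LS_r.
\end{equation}
Call $\pi$ \emph{tight} if equality holds.

\smallskip\noindent
\emph{Step 1. A path is tight if and only if all elements of its support are tight.}
Let $\pi\in\LS_r$ and choose $m\geq1$ such that $m\pi$ has integer coordinates. By \eqref{eq_straightening} and \eqref{eq_delta},
\[
v(p_\pi^m-p_{m\pi})\succ m\pi+mr\delta.
\]
So, by (V1), $\pi$ is tight if and only if $m\pi$ is. Since $p_{m\pi}=\prod_\sigma p_\sigma^{m\pi(\sigma)}$, this happens exactly when every $\sigma\in\supp\pi$ is tight.

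\smallskip\noindent
\emph{Step 2. Every tight element $\sigma$ of $S$ lies in $\calC$.}
Otherwise, $\calC$ being maximal, some $\tau\in\calC$ is incomparable with $\sigma$. Expand the non-zero product $p_\sigma p_\tau$ by \eqref{eq_straightening} and take a term $p_\eta$ of least value. Then $\eta\lsgneq\sigma+\tau$ and
\[
v(p_\sigma)+\tau\succeq v(p_\eta)\succeq\eta+2\delta=\eta+2v(p_\sigma)-2\sigma.
\]
Hence $v(p_\sigma)\preceq2\sigma+\tau-\eta$. By Lemma~\ref{lem_order}, $\supp\eta$ contains an element strictly above $\sigma$ and $\tau$, so $2\sigma+\tau-\eta\prec0$. This contradicts $v(p_\sigma)\succeq0$.

\smallskip
By the choice of $\delta$ some path of degree $1$ is tight. By the two steps some $\sigma\in\calC$ is tight, so $\delta=v(p_\sigma)-\sigma=0$. Thus \eqref{eq_delta} is the required inequality. The tight elements of $S$ are now exactly those of $\calC$, and Step~1 gives the equality case.
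\end{proof}

\subsection{The quasi-valuation}
Choose any $\calC$--valuation $\nu_\calC$ for each maximal chain $\calC$, as we may by Theorem~\ref{thm_existence}, and let $\nu=\min_\calC\nu_\calC:A\setminus\{0\}\to\Q^S$.

\begin{theorem}\label{thm_main}
Let $\pi_1,\ldots,\pi_k$ be LS paths and let $y=p_{\pi_1}\cdots p_{\pi_k}$.
\begin{itemize}
\item[(a)] For every non-zero $x=\sum c_\pi p_\pi$ we have $\nu(x)=\min\{\pi\mid c_\pi\neq0\}$. In particular $\nu(p_\pi)=\pi$, and $\nu$ is independent of the choice of the $\nu_\calC$.
\item[(b)] For every maximal chain $\calC$ we have $\nu(y)\preceq\nu_\calC(y)$, with equality if $\calC$ contains the supports of all the $\pi_i$.
\item[(c)] If the $\pi_i$ have comparable supports, then $\nu(y)=\pi_1+\cdots+\pi_k$.
\item[(d)] If they do not, then $\nu(y)\succ\pi_1+\cdots+\pi_k$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\eta$ be the least path with $c_\eta\neq0$. By Theorem~\ref{thm_estimate}, $\nu_\calC(p_\eta)\succeq\eta$ and $\nu_\calC(x-c_\eta p_\eta)\succ\eta$ for every $\calC$. So $\nu_\calC(x)\succeq\eta$, and by (V1) equality holds for any maximal chain containing $\supp\eta$. This proves (a).

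By the same theorem $\nu_\calC(y)=\sum_i\nu_\calC(p_{\pi_i})\succeq\sum_i\pi_i$, with equality exactly when $\calC$ contains all the supports. Taking the minimum over $\calC$ gives (b), (c) and (d).
\end{proof}

\begin{remark}
The proofs of this section also work if $p_a$ has an arbitrary non-zero coefficient in \eqref{eq_straightening}: one only has to insert it in Step~1.

Our hypothesis is strictly weaker than flag type. Take $S=\{\hat0<\alpha,\beta<\gamma<\hat1\}$ with all bonds $1$, and the single relation $p_\alpha p_\beta=p_\beta p_\gamma+p_{\hat1}^2$. This LS algebra is a domain, but its quotient $A_\gamma=A/(p_{\hat1})$ is not.
\end{remark}

\section{Consequences}\label{sec_consequences}

The proof of the main theorem is complete, and we turn to the results that accompany it in \cite{CFL}. Let $\gr_\nu A$ be the graded algebra of the filtration by the spaces $\{x\mid\nu(x)\succeq a\}$. The \emph{Newton-Okounkov body} of $\nu$ is the closure in $\R^S$ of the union of the \emph{levels} $\frac1r\nu(A_r\setminus\{0\})$, $r\geq1$.

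\begin{corollary}\label{cor_consequences}
The image of $\nu$ is $\LS$, and $\gr_\nu A$ is the discrete LS algebra. The levels are the sets $\frac1r\LS_r$, and the Newton-Okounkov body is the order complex $\bigcup_\calC\conv(\calC)$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm_main}(a), $\nu(A_r\setminus\{0\})=\LS_r$ and the classes of the $p_\pi$ form a basis of $\gr_\nu A$. The terms $c_\eta p_\eta$ of \eqref{eq_straightening} have value greater than $a$, so they disappear in $\gr_\nu A$. Finally, each $\pi/r$ with $\pi\in\LS_r$ lies in some $\conv(\calC)$, and each rational point of $\conv(\calC)$ has this form because $\N^\calC\subseteq\LS$.
\end{proof}

Next we derive the finer estimate \cite[Theorem~5.4]{CFL}. Let $v$ be a $\calC$--valuation for $\calC:\sigma_0<\cdots<\sigma_N$, and put $\nu_{0,\calC}(\pi)=\sum_\sigma\pi(\sigma)\sigma_{\ell(\sigma)}$. If $\supp\pi\subseteq\calC$, we already know that $v(p_\pi)=\pi=\nu_{0,\calC}(\pi)$.

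\begin{corollary}
Let $\pi\in\LS$ with $\supp\pi\not\subseteq\calC$, let $\epsilon=\max(\supp\pi\setminus\calC)$, and let $h$ be minimal with $\sigma_h>\epsilon$. Then, for some $u\in\Q^{\{\sigma_0,\ldots,\sigma_{h-1}\}}$,
\[
v(p_\pi)\succeq\nu_{0,\calC}(\pi)+\sigma_h/M_{\sigma_h}+u.
\]
In particular $v(p_\pi)\succ\nu_{0,\calC}(\pi)$.
\end{corollary}
\begin{proof}
Both sides lie in $\Q^\calC$, so we may choose the linearization. Order $S$ by length, with $\sigma_h$ first among the elements of length $h$. Let $b\mapsto\bar b$ be the projection of $\Q^S$ that kills the elements of length less than $h$; it preserves $\preceq$.

The elements $\epsilon$ and $\sigma_{h-1}$ have length less than $h$, and they are incomparable because $h$ is minimal and $\epsilon\notin\calC$. Put $a=\pi+\sigma_{h-1}$. Expanding $p_\pi p_{\sigma_{h-1}}$ and using Theorem~\ref{thm_estimate}, we find an LS path $\eta\lsgneq a$ with $v(p_\pi)+\sigma_{h-1}\succeq\eta$. If $\bar\eta=\bar a$, then $a-\bar a\lsleq\eta-\bar\eta$, and Lemma~\ref{lem_order} gives an element of length less than $h$ strictly above $\sigma_{h-1}$, which is absurd. So $\bar\eta\succ\bar a=\bar\pi$. The last non-zero coordinate of $\bar\eta-\bar\pi$ either comes after $\sigma_h$, or is at $\sigma_h$ and is a positive multiple of $1/M_{\sigma_h}$. In both cases
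\[
\overline{v(p_\pi)}\succeq\bar\eta\succeq\bar\pi+\sigma_h/M_{\sigma_h}.
\]
Now $\supp\bar\pi\subseteq\calC$, so $\bar\pi=\overline{\nu_{0,\calC}(\pi)}$. It remains to take $u=d-\bar d$, where $d=v(p_\pi)-\nu_{0,\calC}(\pi)$.
\end{proof}

\section{Application to Schubert Varieties}\label{sec_schubert}

\subsection{The LS algebra of a Schubert variety}
Let $\K$ be algebraically closed of characteristic $0$. Let $\lambda$ be a dominant weight of a semisimple (or symmetrizable Kac-Moody) group, and let $X(\tau)\subseteq\mathbb{P}(V_\lambda)$ be a Schubert variety, with affine cone $\hat X(\tau)$ and homogeneous coordinate ring $A$. Its Schubert subvarieties $X(\sigma)$ are indexed by the Bruhat interval $S=\{\sigma\in W/W_\lambda\mid\sigma\leq\tau\}$. A covering $\sigma<s_\beta\sigma$, with $\beta$ a positive root, has bond $\langle\sigma(\lambda),\beta^\vee\rangle$.

We take from standard monomial theory the same input as \cite{CFL}; see \cite{L,LLM,Ch}. The domain $A$ is an LS algebra over $S$ for Littelmann's path vectors $p_\pi$, the $p_\sigma$ are the extremal weight vectors, and the ideal of $\hat X(\sigma)$ is generated by the $p_\pi$ with $\max\supp\pi\not\leq\sigma$.

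\subsection{The valuations of the Seshadri stratification}
Let $\calC:\sigma_0<\cdots<\sigma_N=\tau$ be a maximal chain and let $\calC'=\calC\setminus\{\tau\}$. The valuation $\calV_\calC$ of \cite{CFLss} has the following recursive description. For $N=0$ it is $\sigma_0$ times the order of vanishing at the origin of the line $\hat X(\sigma_0)$. For $N>0$, the cone $\hat X(\tau)$ is smooth at the generic point of the prime divisor $Y=\hat X(\sigma_{N-1})$. Let $m$ and $n>0$ be the orders along $Y$ of a rational function $x\neq0$ and of $p_\tau$. Then
\begin{equation}\label{eq_recursion}
n\,\calV_\calC(x)=m\,\tau+\calV_{\calC'}\big((x^n/p_\tau^m)|_Y\big).
\end{equation}
This recursion gives $\calV_\calC(p_\sigma)=\sigma$ for $\sigma\in\calC$. It also gives $\calV_\calC(x)\succeq0$ for regular $x$, because either $m>0$ or the restricted function is regular. So $\calV_\calC$ is a $\calC$--valuation, and Theorem~\ref{thm_main} yields \cite[Theorem~7.3]{CFL}:

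\begin{theorem}
The quasi-valuation $\calV=\min_\calC\calV_\calC$ satisfies $\calV(p_\pi)=\pi$ for every LS path $\pi$. Its image is $\LS$, and all of Corollary~\ref{cor_consequences} holds for it.
\end{theorem}

We end by identifying the valuations of Theorem~\ref{thm_existence}, and those of \cite[Theorem~5.1]{CFL}, with the geometric ones. For the corresponding comparison of quasi-valuations in a wider setting, see \cite{CFLnormal}.

\begin{proposition}
The only $\calC$--valuation on the ring $A$ of a Schubert variety is $\calV_\calC$.
\end{proposition}
\begin{proof}
We use induction on $N$. For $N=0$ we have $A=\K[p_{\sigma_0}]$, and the claim follows from (V1). Let $N>0$ and let $v$ be a $\calC$--valuation. By Theorem~\ref{thm_estimate}, $v\succeq0$ on $A$, so the sets
\[
P_h=\{x\in A\mid v(x)\succ a\text{ for all }a\in\Q^{\{\sigma_0,\ldots,\sigma_{h-1}\}}\},\qquad0\leq h\leq N,
\]
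form a decreasing chain of prime ideals. It is strict because $p_{\sigma_h}\in P_h\setminus P_{h+1}$ for $h<N$, so $\dim A/P_N\geq N=\dim Y$. Apply Theorem~\ref{thm_estimate} with a linearization that places $\{\sigma\mid\sigma\leq\sigma_{N-1}\}$ first. It shows that $p_\pi\in P_N$ whenever $\max\supp\pi\not\leq\sigma_{N-1}$. Hence $P_N$ contains the prime ideal of $Y$, and by dimension the two are equal.

By (V1), $v$ therefore induces a $\calC'$--valuation on $A/P_N=\K[Y]$, which is $\calV_{\calC'}$ by induction. With $x,m,n$ as in \eqref{eq_recursion}, the function $y=x^n/p_\tau^m$ is a unit of $A_{P_N}$, so $v(y)=\calV_{\calC'}(y|_Y)$. Thus $n\,v(x)=m\,\tau+v(y)=n\,\calV_\calC(x)$.
\end{proof}

\end{document}
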